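\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem1}{Main Theorem (abridged)}
\newtheorem*{maintheorem2}{Main Theorem (unabridged)}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HF}{\mathbf{H}\mathfrak{F}}
\newcommand{\LHF}{\mathbf{LH}\mathfrak{F}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\card}[1]{\left\lvert #1 \right\rvert}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\sub}{\subseteq}

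\begin{document}

\title{Finite groups in the uniform ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zelenyuk proved that $\beta G$ has no nontrivial finite subgroups when $G$ is a countable torsion-free group. Protasov then showed that for any countable group $G$, the finite subgroups of $\beta G$ are the sets $Fu$, where $F$ is a finite subgroup of $G$ and $u$ is an idempotent commuting with the elements of $F$. We prove both theorems for abelian groups of every cardinality. In particular, if $\R$ is the discrete additive group of real numbers, then $\beta\R$ contains no nontrivial finite group.

The same conclusions hold for all soluble groups, all linear groups, and more generally all groups in Kropholler's class $\LHF$. For these groups we determine exactly which finite groups occur in the semigroup of uniform ultrafilters, and which occur in its minimal left ideals.
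\end{abstract}

\maketitle

\section{Introduction}

Every idempotent of $\beta S$ is the identity of a maximal subgroup, and every minimal left ideal is a disjoint union of such subgroups. One of the best known problems about them was whether, for $S = (\N,+)$, they can have torsion. Zelenyuk \cite{Z97} proved that they cannot, and his theorem covers every countable torsion-free group. Our main theorem removes the hypothesis of countability for a large class of semigroups. We write $U(S)$ for the set of uniform ultrafilters on $S$.

\begin{maintheorem1}
Let $S$ be a commutative cancellative semigroup of any infinite cardinality, and let $G$ be its group of quotients.
\begin{enumerate}
\item Every finite subgroup of $\beta S$ has the form $Fu$, where $F$ is a finite subgroup of $G$ and $u$ is an idempotent.
\item A finite group embeds in $\beta S$ if and only if it embeds in $G$. In that case it embeds in every minimal left ideal of $\beta S$, and hence in $U(S)$.
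\item If $G$ is torsion-free, then so is every subgroup of $\beta S$.
\end{enumerate}
\end{maintheorem1}

For countable groups, abelian or not, $(3)$ is Zelenyuk's theorem and $(1)$ is due to Protasov \cite{Pro}; see \cite[Section 7.1]{HS} and \cite[Chapter 8]{Z11}. These proofs enumerate the group in type $\omega$, and they use the strong separation properties of countable subsets of $\beta G$. Much less was known without countability. Baker, Hindman and Pym \cite{BHP} showed that if $S$ is a free semigroup of any rank, then continuous homomorphisms from $\beta S$ to compact groups kill all elements of finite order. The closest result that we know of is a theorem of Zelenyuk \cite{Z08} about $\bigoplus_\kappa \Z/2$. It rules out nontrivial finite groups in the semigroup $\mathbb H_\kappa$ of those ultrafilters along which the least point of the support tends to $\kappa$. As far as we are aware, $(3)$ was open even for $S = (\R,+)$.

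Our starting point was Brian's paper \cite{Bri}, which carries the existence of prime minimal left ideals and left-maximal idempotents from the countable setting to $U(S)$, for $\card{S}$ regular. We do the same for the finite groups around the idempotents. The method is different, and it makes no distinction between regular and singular cardinals.

Commutativity can be weakened a great deal. Kropholler's class $\LHF$, whose definition is recalled in the next section, contains all soluble groups, all linear groups, and all groups of finite virtual cohomological dimension. Let $\covM$ be the least number of meager sets that cover the real line; this cardinal is uncountable. Consider the following condition on a group $G$.
\begin{itemize}
\item[$(*)$] For each finitely generated $H \leq G$ there is a homomorphism $\pi$ from $G$ to a group of size less than $\covM$ such that $H \cap \ker\pi \in \LHF$.
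\end{itemize}
Every group in $\LHF$ satisfies $(*)$, with $\pi$ trivial. So does every group of size less than $\covM$, with $\pi$ the identity, and every subgroup of a direct sum of countable groups, with $\pi$ a projection onto finitely many coordinates. Thus the following statement includes the theorems of Zelenyuk and Protasov. Here $C_G(F)$ is the centralizer of $F$ in $G$.

\begin{maintheorem2}
Let $G$ be an infinite group satisfying $(*)$.
\begin{enumerate}
\item The finite subgroups of $\beta G$ are exactly the sets $Fu$, where $F$ is a finite subgroup of $G$ and $u$ is an idempotent with $C_G(F) \in u$.
\item A finite group embeds in $U(G)$ if and only if it is isomorphic to some $F \leq G$ with $\card{C_G(F)} = \card{G}$. It embeds in a minimal left ideal if and only if it is isomorphic to some $F \leq G$ whose centralizer has finite index.
\item If $G$ is torsion-free, then so is every subgroup of $\beta G$.
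\end{enumerate}
\end{maintheorem2}

The maximal groups in the minimal left ideals are isomorphic to the automorphism group of the universal minimal flow of $G$, so the theorem also finds the finite groups of automorphisms of that flow. We have not been able to remove $(*)$ altogether. Proposition~\ref{prop:anygroup} records what the method gives for an arbitrary group.

The proof is cohomological. If $u$ is an idempotent, then the flow $X = \beta G \cdot u$ is a retract of $\beta G$, and so its modules of continuous functions have no higher cohomology. An unexpected element of prime order gives a periodic automorphism of $X$, and with it a module whose cohomology is periodic over every subgroup of $G$. For such a module, vanishing in one positive even degree implies vanishing in all positive degrees. This prevents the loss of one degree that usually occurs on passing to the union of a chain of subgroups, and lets us climb from the finitely generated subgroups to $G$, however large $G$ is.

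Section~\ref{sec:prelims} collects background on extremally disconnected spaces, cohomology, and $\beta G$. Section~\ref{sec:abridged} contains the core of the argument and proves the abridged theorem. Section~\ref{sec:lemma} gives a way to handle countable subgroups that have no useful action on a finite-dimensional complex. The unabridged theorem is proved in Section~\ref{sec:unabridged}.

\section{Definitions and preliminaries}\label{sec:prelims}

\subsection*{Extremally disconnected spaces}

All spaces are Hausdorff, and finite sets are discrete. A space is \emph{extremally disconnected} if its open sets have open closures. The Stone--\v{C}ech compactification of a discrete space has this property, and so do its retracts. Disjoint open subsets of such a space have disjoint closures. Hence a continuous map from a dense open subset into a finite set extends continuously to the whole space.

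\begin{proposition}\label{prop:topology}
Let $X$ be compact and extremally disconnected.
\begin{enumerate}
\item \emph{(Frol\'ik \cite{Fro})} The set of fixed points of a homeomorphism of $X$ onto itself is clopen.
\item If a finite group acts freely on $X$ by homeomorphisms, then some clopen set meets each orbit exactly once.
\end{enumerate}
\end{proposition}
\begin{proof}
For $(1)$, let $h$ be the homeomorphism, and choose an open set $V$ maximal subject to $V \cap hV = \emptyset$. The closure of $V$ has the same property, so $V$ is clopen. The clopen set $h^{-1}V \cup V \cup hV$ contains no fixed point. Every point outside it is fixed, since otherwise a small neighborhood of that point could be added to $V$.

For $(2)$, cover $X$ by clopen sets $V_1,\dots,V_n$, each meeting every orbit at most once. Remove from $V_i$ all translates of $V_1,\dots,V_{i-1}$, and take the union of what remains.
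\end{proof}

\subsection*{Cohomology and Kropholler's class}

We use only basic facts about the cohomology of groups, for which see \cite[Chapter III]{Bro}. A module $M$ over a group $H$ is \emph{acyclic} if $H^n(H;M) = 0$ for all $n \geq 1$. Modules coinduced from the trivial subgroup are acyclic, and cohomology can be computed from any resolution by acyclic modules. If $k$ is a field, $N$ is a $kH$-module and $L \leq H$, then Shapiro's lemma gives
$$\Ext^n_{kH}(k[H/L],N) \cong H^n(L;N).$$

An \emph{$H$-complex} is a CW complex on which $H$ acts by permuting the cells, in such a way that the stabilizer of each cell fixes it pointwise. It is \emph{$k$-acyclic} if its homology over $k$ is that of a point.

Following Kropholler \cite{K93}, let $\HF$ be the smallest class of groups that contains the finite groups, and contains $H$ whenever there is a finite-dimensional contractible $H$-complex with all cell stabilizers in the class. A group belongs to $\LHF$ if all its finitely generated subgroups belong to $\HF$. Besides containing the groups listed in the introduction, $\LHF$ is closed under subgroups, extensions, directed unions, amalgamated free products and HNN extensions \cite{K93,K12}.

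\subsection*{The flow of an idempotent}

Our conventions for $\beta G$ are those of \cite{HS}. The clopen subsets of $\beta G$ are the sets $\closure{A} = \set{x}{A \in x}$ for $A \sub G$. The maps $x \mapsto xq$ and $x \mapsto gx$ are continuous for all $q \in \beta G$ and $g \in G$. A homomorphism $\pi \colon G \to Q$ extends to a continuous homomorphism $\beta G \to \beta Q$, which we also call $\pi$. If $S$ is a subsemigroup of $G$, we identify $\beta S$ with $\closure{S}$. If $S$ is infinite, then $U(S)$ is a closed two-sided ideal of $\beta S$, and therefore contains every minimal left ideal \cite[Proposition 2.4]{Bri}. By a theorem of Ellis \cite{Ell}, every group $G$ acts freely on $\beta G$: if $gx = x$, then $g = 1$.

Let $u \in \beta G$ be an idempotent, and put
$$X_u = \beta G \cdot u = \set{x \in \beta G}{xu = x}.$$
The map $x \mapsto xu$ is a $G$-equivariant retraction of $\beta G$ onto $X_u$. So $X_u$ is compact and extremally disconnected, and the orbit $Gu$ is dense in it. For a finite abelian group $A$, we make the continuous functions $C(X_u,A)$ into a $G$-module by setting $(gf)(x) = f(g^{-1}x)$.

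\begin{proposition}\label{prop:acyclic}
The module $C(X_u,A)$ is acyclic over every $H \leq G$.
\end{proposition}
\begin{proof}
The retraction makes $C(X_u,A)$ a direct summand of $C(\beta G,A) = A^G$. Since $H$ acts freely on $G$, the $H$-module $A^G$ is coinduced from the trivial subgroup.
\end{proof}

Let $\Gamma_u$ be the maximal subgroup of $\beta G$ with identity $u$. For $\gamma \in \Gamma_u$, the map $x \mapsto x\gamma$ is a homeomorphism of $X_u$ that commutes with the action of $G$. We call $\gamma$ \emph{inner} if $\gamma \in Gu$. If $\gamma = gu$ is inner, then $\gamma\delta = g\delta$ for every $\delta \in \Gamma_u$. It follows that the inner elements form a subgroup of $\Gamma_u$. By Ellis's theorem, $gu \mapsto g$ is a well-defined embedding of this subgroup in $G$.

Both versions of the main theorem will follow from the assertion that all elements of finite order in the groups $\Gamma_u$ are inner.

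\section{The main theorem (abridged)}\label{sec:abridged}

The results of this section hold for an arbitrary group $G$ until we reach Theorem~\ref{thm:abelian}, and they will be used again later. We begin by reducing the problem to one about a free action.

\begin{lemma}\label{lem:inner}
Let $u \in \beta G$ be an idempotent, $\gamma \in \Gamma_u$, and $g \in G$.
\begin{enumerate}
\item If $gx = x\gamma$ for some $x \in X_u$, then $\gamma$ is inner.
\item If $\gamma = gu$, and $\delta \in \Gamma_u$ commutes with $\gamma$, then $C_G(g) \in \delta$. In particular, $C_G(g) \in u$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $E = \set{x \in X_u}{gx = x\gamma}$ is clopen by Frol\'ik's theorem. For $y \in G$, we have $yu \in E$ if and only if $\gamma = y^{-1}gyu$. Since $Gu$ is dense, this proves $(1)$.

If $\gamma = gu$, then freeness shows that $yu \in E$ if and only if $y \in C_G(g)$. The clopen set $\set{x \in \beta G}{xu \in E}$ is therefore $\closure{C_G(g)}$. It contains $\delta$, because $\delta u = \delta$ and $g\delta = \gamma\delta = \delta\gamma$.
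\end{proof}

\begin{lemma}\label{lem:reduction}
Suppose that some subgroup of $\beta G$ has a non-inner element of finite order. Then there are a subgroup $K \leq G$ and a finite central subgroup $Z$ of $K$ such that some subgroup of $\beta(K/Z)$ has a non-inner element of prime order.
\end{lemma}
\begin{proof}
Let $\gamma \in \Gamma_u$ be non-inner and of finite order. There is an $m \geq 2$ such that $\gamma^i$ is inner exactly when $m$ divides $i$. Write $\gamma^m = gu$, and note that $g$ has finite order. Put $K = C_G(g)$ and $Z = \gen{g}$. By Lemma~\ref{lem:inner}(2), the group generated by $\gamma$ lies in $\beta K$. Let $\pi \colon \beta K \to \beta(K/Z)$ be the natural map. Then $\pi(\gamma) \in \Gamma_{\pi(u)}$ and $\pi(\gamma)^m = \pi(u)$.

The fibers of $\pi$ are the $Z$-orbits. Indeed, if $x \notin Zy$, then there is an $A \in y$ with $zA \notin x$ for all $z \in Z$. The set $ZA$ is a union of cosets that belongs to $y$ and not to $x$, so $\pi(x) \neq \pi(y)$.

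Consequently, if $\pi(\gamma)^i = \pi(h)\pi(u)$ for some $h \in K$, then $\gamma^i \in Zhu$, and $m$ divides $i$. For any prime $\ell$ dividing $m$, the element $\pi(\gamma)^{m/\ell}$ is thus non-inner and has order $\ell$.
\end{proof}

Most of the paper is devoted to deriving a contradiction from the following assumptions.

\begin{setting}\label{setting}
$G$ is a group, $u \in \beta G$ is an idempotent, and $p \in \Gamma_u$ is a non-inner element of prime order $\ell$. We write $X = X_u$ and $k = \Z/\ell$. We let $\sigma$ be the homeomorphism $x \mapsto xp$ of $X$, and $\Sigma$ the group of order $\ell$ that it generates.
\end{setting}

In this setting $G \times \Sigma$ acts freely on $X$. For if $g\sigma^i x = x$, then $p^i$ is inner by Lemma~\ref{lem:inner}(1), so $\ell$ divides $i$, and then $g = 1$.

An \emph{orientation} is a continuous function $f \colon X \to k$ with $f(\sigma x) = f(x)+1$ for all $x$. A subgroup $H \leq G$ is \emph{orientable} if some orientation is $H$-invariant.

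\begin{lemma}\label{lem:extremes}
In Setting~\ref{setting}, every finite subgroup of $G$ is orientable, and $G$ is not.
\end{lemma}
\begin{proof}
If $H$ is finite, use Proposition~\ref{prop:topology}(2) to choose a clopen set $V$ meeting each orbit of $H \times \Sigma$ exactly once, and let $f = i$ on $\sigma^i HV$. A $G$-invariant continuous function is constant, since $Gu$ is dense, so it is not an orientation.
\end{proof}

Let $M = C(X,k)$. Define two endomorphisms of the $kG$-module $M$ by
$$\Delta t = t \circ \sigma - t, \qquad \nu t = \sum_{i \in k} t \circ \sigma^i,$$
and let $N = \ker \Delta$ be the submodule of $\sigma$-invariant functions.

\begin{proposition}\label{prop:periodic}
In Setting~\ref{setting}, the following are equivalent for $H \leq G$.
\begin{enumerate}
\item $H$ is orientable.
\item $H^n(H;N) = 0$ for every $n \geq 1$.
\item $H^n(H;N) = 0$ for some even $n \geq 2$.
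\item There is an $H$-invariant $t \in M$ with $\nu t = 1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $M^H$ and $N^H$ for the $H$-invariant elements, and consider the complex
\begin{equation}\label{eq:complex}
0 \longrightarrow N^H \longrightarrow M^H \xrightarrow{\ \Delta\ } M^H \xrightarrow{\ \nu\ } M^H \xrightarrow{\ \Delta\ } M^H \xrightarrow{\ \nu\ } \cdots.
\end{equation}
Suppose $f$ is an $H$-invariant orientation. Then $M^H$ is the direct sum, over $i \in k$, of the spaces of $H$-invariant functions supported on $f^{-1}(i)$, and $\sigma$ permutes these summands cyclically. So $M^H$ is a free $k\Sigma$-module, and \eqref{eq:complex} is exact.

The trivial subgroup is orientable. For that subgroup, \eqref{eq:complex} is a resolution of $N$ by $G$-modules, and these are acyclic over every subgroup of $G$ by Proposition~\ref{prop:acyclic}. Hence, for an arbitrary $H$, the groups $H^n(H;N)$ with $n \geq 1$ are the cohomology groups of \eqref{eq:complex}, with the first copy of $M^H$ in degree $0$. This shows that $(1)$ implies $(2)$, and clearly $(2)$ implies $(3)$. It also shows that $H^n(H;N) = N^H/\nu(M^H)$ for even $n \geq 2$, so $(3)$ implies $(4)$.

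Given $t$ as in $(4)$, let $f(x) = -\sum_{i \in k} i\,t(\sigma^i x)$. This function is $H$-invariant, and $f(\sigma x) = f(x) + \nu t(x) = f(x)+1$. So $(4)$ implies $(1)$.
\end{proof}

The next proposition is the step that eliminates cardinality from the problem. The recursion in its proof goes back to Auslander \cite{Aus}. It uses vanishing in degrees $1$ and $2$, but returns vanishing only in degree $2$; Proposition~\ref{prop:periodic} restores the missing degree.

\begin{proposition}\label{prop:local}
In Setting~\ref{setting}, a subgroup $H \leq G$ is orientable if all its finitely generated subgroups are.
\end{proposition}
\begin{proof}
We use induction on the least size $\kappa$ of a generating set of $H$. If $\kappa$ is finite there is nothing to prove. Otherwise let $\set{h_\xi}{\xi < \kappa}$ generate $H$, and put $H_\alpha = \gen{h_\xi \colon \xi < \alpha}$ for $\alpha \leq \kappa$. For $\alpha < \kappa$, the group $H_\alpha$ is orientable by the inductive hypothesis, so
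$$H^1(H_\alpha;N) = H^2(H_\alpha;N) = 0.$$

Let $z \colon H \times H \to N$ be a $2$-cocycle, and write $d$ for the coboundary operator. We construct cochains $b_\alpha \colon H_\alpha \to N$ for $\alpha \leq \kappa$, each extending the previous ones, such that $db_\alpha = z$ on $H_\alpha \times H_\alpha$. The cochain $b_0$ exists because $H^2(H_0;N) = 0$, and at limit stages we take unions.

Suppose $b_\alpha$ is given, with $\alpha < \kappa$. Since $H^2(H_{\alpha+1};N) = 0$, there is a cochain $b$ on $H_{\alpha+1}$ whose coboundary is the restriction of $z$. On $H_\alpha$, the difference $b_\alpha - b$ is a $1$-cocycle. Since $H^1(H_\alpha;N) = 0$, it has the form $h \mapsto ha - a$ for some $a \in N$. Define $b_{\alpha+1}(h) = b(h) + ha - a$ for $h \in H_{\alpha+1}$.

In the end $z = db_\kappa$. Thus $H^2(H;N) = 0$, and $H$ is orientable by Proposition~\ref{prop:periodic}.
\end{proof}

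\begin{proposition}\label{prop:complex}
In Setting~\ref{setting}, let $H \leq G$. If there is a finite-dimensional $k$-acyclic $H$-complex whose cell stabilizers are orientable, then $H$ is orientable.
\end{proposition}
\begin{proof}
The augmented cellular chain complex is an exact sequence of $kH$-modules
$$0 \to P_r \to \dots \to P_0 \to k \to 0.$$
Each $P_j$ is a direct sum of modules $k[H/L]$ with $L$ orientable. By Shapiro's lemma and Proposition~\ref{prop:periodic}, $\Ext^n_{kH}(P_j,N) = 0$ for all $n \geq 1$. Dimension shifting gives $H^n(H;N) = \Ext^n_{kH}(k,N) = 0$ for $n > r$. Now apply Proposition~\ref{prop:periodic} again.
\end{proof}

\begin{theorem}\label{thm:abelian}
If $G$ is abelian, then every element of finite order in a subgroup of $\beta G$ is inner.
\end{theorem}
\begin{proof}
If not, Lemma~\ref{lem:reduction} gives an instance of Setting~\ref{setting} in which the group is abelian. A finitely generated subgroup has the form $\Z^r \times F$ with $F$ finite. It acts on $\R^r$, with its usual cubical structure, through the translations of $\Z^r$, and every cell stabilizer is $F$. So it is orientable by Lemma~\ref{lem:extremes} and Proposition~\ref{prop:complex}. By Proposition~\ref{prop:local} the whole group is orientable, contrary to Lemma~\ref{lem:extremes}.
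\end{proof}

\begin{proof}[Proof of the abridged main theorem]
Let $\Gamma$ be a finite subgroup of $\beta S \sub \beta G$, with identity $u$. Its elements are inner by Theorem~\ref{thm:abelian}, so $\Gamma = Fu$ for a subgroup $F \leq G$ isomorphic to $\Gamma$. This proves $(1)$, $(3)$, and the ``only if'' part of $(2)$.

Every finite subset of $G$ has a translate inside $S$, as we see by clearing denominators. So $I = \bigcap_{g \in G}\closure{g^{-1}S}$ is nonempty. It is closed and $G$-invariant, and is therefore a left ideal of $\beta G$ contained in $\beta S$. Let $L$ be a minimal left ideal of $\beta S$, and choose an idempotent $u \in L$. Then $L = Iu$ by minimality, so $L$ is $G$-invariant. For any finite $F \leq G$, the set $Fu$ is a copy of $F$ in $L$, because the elements of the abelian group $G$ commute with $u$.
\end{proof}

\section{A lemma on countable subgroups}\label{sec:lemma}

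Proposition~\ref{prop:complex} needs an action on a finite-dimensional complex. In this section we obtain orientations from a homomorphism to a small group, with no assumption on the structure of that group. Setting~\ref{setting} is in force throughout.

\begin{theorem}\label{thm:small}
Let $\pi \colon G \to Q$ be a homomorphism with $\card{Q} < \covM$, and let $H \leq G$ be countable. If $H \cap \pi^{-1}(T)$ is orientable for every finite subgroup $T \leq Q$, then $H$ is orientable.
\end{theorem}

We first show that it is enough to find orientations that are invariant in the limit.

\begin{lemma}\label{lem:limit}
Let $H \leq G$, and let $f_0,f_1,\dots$ be orientations. Suppose that for each $h \in H$ there are open sets $O_0(h) \sub O_1(h) \sub \cdots$, with union dense in $X$, such that $f_n(hx) = f_n(x)$ for all $x \in O_n(h)$. Then $H$ is orientable.
\end{lemma}
\begin{proof}
Fix a function $\lambda \colon k \to \Z/\ell^2$ that is a right inverse to reduction modulo $\ell$. The functions $e_n = \lambda \circ (f_{n+1}-f_n)$ are continuous and $\sigma$-invariant. For $h \in H$, consider the series
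$$c(h,x) = \sum_{n \geq 0}\big(e_n(x) - e_n(hx)\big).$$
On $O_m(h)$ the terms with $n \geq m$ vanish. So the series defines a continuous function of $x$ on the dense open set $\bigcup_m O_m(h)$, and we extend this function continuously to $X$. We claim that for all $g,h \in H$ and $x \in X$,
\begin{align*}
c(gh,x) &= c(g,hx) + c(h,x), \\
c(h,\sigma x) &= c(h,x), \\
c(h,x) &\equiv f_0(hx) - f_0(x) \pmod{\ell}.
\end{align*}
By continuity, it suffices to check each identity on the dense open set where all the values of $c$ in it are given by the series. There the first two hold term by term, and the third follows by telescoping.

The first identity says that $h \mapsto c(h^{-1},\cdot)$ is a $1$-cocycle with values in $C(X,\Z/\ell^2)$. By Proposition~\ref{prop:acyclic}, there is a continuous $\Phi \colon X \to \Z/\ell^2$ with
$$c(h,x) = \Phi(hx) - \Phi(x).$$
By the third identity, the function $f_0 - (\Phi \bmod \ell)$ is $H$-invariant. After adding its composition with $\lambda$ to $\Phi$, we may assume that $\Phi \equiv f_0 \pmod \ell$.

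Now $\Phi \circ \sigma - \Phi$ is congruent to $1$ modulo $\ell$, and it is $H$-invariant by the second identity. Thus
$$\Phi(\sigma x) - \Phi(x) = 1 - \ell\,t(x)$$
for an $H$-invariant $t \in M$, where multiplication by $\ell$ is regarded as an embedding of $k$ in $\Z/\ell^2$. Summing over a $\Sigma$-orbit gives $0 = \ell\,(1 - \nu t)$, so $\nu t = 1$. By Proposition~\ref{prop:periodic}, $H$ is orientable.
\end{proof}

To produce the $f_n$ we adapt the idea behind the theorem of Sullivan, Weiss and Wright \cite{SWW} that actions of countable groups are generically hyperfinite. Fix $\pi$, $Q$ and $H$ as in Theorem~\ref{thm:small}, and let $\Lambda = \pi(H)$.

The map $\pi$ sends $X$ into $X' = \beta Q \cdot \pi(u)$. Let $\tau$ be the homeomorphism $y \mapsto y\,\pi(p)$ of $X'$. Then $\tau^\ell$ is the identity, and $\tau$ itself may be the identity. The orbit space $W = X'/\gen{\tau}$ is compact and zero-dimensional. Since $Q$ acts freely on $X'$ and commutes with $\tau$, it acts on $W$ with finite stabilizers. The natural map $\varphi \colon X \to W$ is continuous, and
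$$\varphi(\sigma x) = \varphi(x), \qquad \varphi(gx) = \pi(g)\varphi(x) \quad (g \in G).$$

For $a \in \Lambda$, the set of points of $W$ fixed by $a$ is clopen, because its preimage $\bigcup_{i<\ell} \set{y \in X'}{ay = \tau^i y}$ is clopen by Frol\'ik's theorem. Its complement is therefore a finite union of clopen sets $V$ with $V \cap aV = \emptyset$. Let $\A$ be a countable $\Lambda$-invariant algebra of clopen subsets of $W$ that contains such a finite family for each $a \in \Lambda$. Then for every $w \in W$ and every finite $F \sub \Lambda$, there is a $V \in \A$ containing $w$ such that
\begin{equation}\label{eq:separate}
\text{if } b,b' \in F \text{ and } bV \cap b'V \neq \emptyset, \text{ then } bw = b'w.
\end{equation}
This property passes to smaller neighborhoods of $w$.

A \emph{tiling} is a function $R$ from $W$ to the finite subsets of $\Lambda$, with finite range and with fibers in $\A$, such that for all $w \in W$,
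\begin{equation}\label{eq:tiling}
1 \in R(w), \qquad \text{and} \qquad R(aw) = R(w)a^{-1} \text{ for every } a \in R(w).
\end{equation}
The finite sets $R(w)w$ form a partition of $W$, and we call them the \emph{tiles} of $R$. There are countably many tilings, and one of them is the constant function $\{1\}$. Write $R \leq R'$ if $R(w) \sub R'(w)$ for all $w$.

\begin{lemma}\label{lem:extend}
If $R$ is a tiling, $w \in W$ and $a \in \Lambda$, then there is a tiling $R' \geq R$ with $a \in R'(w)$.
\end{lemma}
\begin{proof}
Let $T$ be the stabilizer of $w$ in $\Lambda$, and put $F = \big(R(w) \cup R(aw)a\big)T$. This set is finite, contains $1$ and $a$, and satisfies $FT = F$. Moreover
\begin{equation}\label{eq:closed}
R(bw)b \sub F \quad \text{for all } b \in F.
\end{equation}
Indeed, by \eqref{eq:tiling} the left side is $R(w)s$ if $b \in R(w)s$, and is $R(aw)as$ if $b \in R(aw)as$, where $s \in T$.

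Choose $V \in \A$ containing $w$ such that \eqref{eq:separate} holds and $R$ is constant on $bV$ for each $b \in F$. Define
$$R'(bv) = Fb^{-1} \quad (b \in F,\ v \in V),$$
and let $R'$ agree with $R$ outside $FV$. If $bv = b'v'$, then $b' \in bT$ by \eqref{eq:separate}, and so $Fb^{-1} = F(b')^{-1}$. Hence $R'$ is well defined. It has finite range and its fibers lie in $\A$. By \eqref{eq:closed} we have $R(z) \sub R'(z)$ for all $z \in W$, and $a \in F = R'(w)$.

It remains to check \eqref{eq:tiling}. Clearly $1 \in R'(z)$ for all $z$. An element of $R'(bv)$ has the form $c = b'b^{-1}$ with $b' \in F$, and
$$R'(cbv) = F(b')^{-1} = R'(bv)c^{-1}.$$
So \eqref{eq:tiling} holds on $FV$. By \eqref{eq:closed}, $FV$ is a union of tiles of $R$. Its complement is then a union of tiles of $R$ as well, so there $R'$ inherits \eqref{eq:tiling} from $R$.
\end{proof}

\begin{lemma}\label{lem:orient}
For every tiling $R$ there is an orientation $f$ such that $f(gx) = f(x)$ whenever $g \in H$, $x \in X$ and $\pi(g) \in R(\varphi(x))$.
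\end{lemma}
\begin{proof}
The clopen unions of tiles form a Boolean algebra. By compactness, it suffices to show that each $w \in W$ lies in a clopen union of tiles $B$ such that a suitable $f$ can be defined on the $\sigma$-invariant set $\varphi^{-1}(B)$. We can then cover $W$ with finitely many such sets, make them disjoint, and combine the functions.

Let $F = R(w)$ and $T = \set{s \in F}{sw = w}$. By \eqref{eq:tiling} we have $Fs = F$ for $s \in T$, so $T$ is a finite subgroup of $\Lambda$. If $b,b' \in F$ and $bw = b'w$, then $Fb^{-1} = F(b')^{-1}$. Since $1 \in F$, this gives $b^{-1}b' \in F$, and hence $b^{-1}b' \in T$.

Choose $V \in \A$ containing $w$ such that \eqref{eq:separate} holds and $R$ is constant on $V$. Then $R(bv) = Fb^{-1}$ for $b \in F$ and $v \in V$, so $B = FV$ is a clopen union of tiles. By the hypothesis of Theorem~\ref{thm:small}, there is an orientation $f'$ that is invariant under $H \cap \pi^{-1}(T)$. Each point of $\varphi^{-1}(B)$ can be written as $hx$ with $h \in H$, $\pi(h) \in F$ and $\varphi(x) \in V$. Set
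$$f(hx) = f'(x).$$
If $hx = h'x'$ are two such expressions, then $\pi(h^{-1}h') \in T$ by \eqref{eq:separate} and the previous paragraph, so $f'(x) = f'(x')$. Thus $f$ is well defined. It agrees with $f' \circ h^{-1}$ on the clopen $\sigma$-invariant set $h\varphi^{-1}(V)$, so it is continuous and satisfies $f \circ \sigma = f+1$. Finally, suppose that $g \in H$ and $\pi(g) \in R(\varphi(hx)) = F\pi(h)^{-1}$. Then $\pi(gh) \in F$, and $f(ghx) = f'(x) = f(hx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Give the countable set of tilings the discrete topology. The sequences of tilings $R_0 \leq R_1 \leq \cdots$ form a nonempty Polish space in the product topology. For $w \in W$ and $a \in \Lambda$, the sequences with $a \in \bigcup_n R_n(w)$ form an open set, which is dense by Lemma~\ref{lem:extend}.

The set $\varphi(Gu)$ lies in a single $Q$-orbit, so there are fewer than $\covM$ pairs $(w,a)$ with $w \in \varphi(Gu)$ and $a \in \Lambda$. Fewer than $\covM$ dense open subsets of a nonempty Polish space have a common point. Hence there is a sequence such that $\bigcup_n R_n(w) = \Lambda$ for every $w \in \varphi(Gu)$.

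Let $f_n$ be the orientation that Lemma~\ref{lem:orient} provides for $R_n$, and put
$$O_n(h) = \set{x \in X}{\pi(h) \in R_n(\varphi(x))} \quad (h \in H).$$
These sets are clopen and increase with $n$. Their union contains $Gu$, so it is dense. By Lemma~\ref{lem:limit}, $H$ is orientable.
\end{proof}

\section{The main theorem (unabridged)}\label{sec:unabridged}

Propositions \ref{prop:local} and \ref{prop:complex} correspond to the two operations that define $\LHF$. Similar inductions along Kropholler's hierarchy appear in the work of Petrosyan \cite{Pet} on jumps in cohomology and of Aljadeff and Meir \cite{AM} on Moore's conjecture. Because of Lemma~\ref{lem:reduction}, we must also allow a quotient by a finite central subgroup. For this we use a standard consequence of Smith theory.

\begin{lemma}\label{lem:smith}
Let $k = \Z/\ell$ with $\ell$ prime, let $Z$ be a finite abelian group, and let $Y$ be a finite-dimensional $k$-acyclic $Z$-complex. Then $Y/Z$ is $k$-acyclic.
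\end{lemma}
\begin{proof}
By induction on $\card{Z}$ we may assume that $Z$ has prime order. The cellular chains of $Y/Z$ are the coinvariants of those of $Y$. If $\card{Z} \neq \ell$, taking coinvariants is exact over $k$, and we are done. If $\card{Z} = \ell$, then the fixed subcomplex $Y^Z$ is $k$-acyclic by Smith's theorem \cite[Section VII.10]{Bro}. The chains of the pair $(Y,Y^Z)$ thus form a bounded exact complex of free $kZ$-modules. Such a complex is contractible, so its coinvariants are exact. These are the chains of the pair $(Y/Z,Y^Z)$, so $Y/Z$ is $k$-acyclic.
\end{proof}

\begin{proposition}\label{prop:hierarchy}
In Setting~\ref{setting}, suppose that $H \leq G$ is isomorphic to $L/Z$, where $L \in \LHF$ and $Z$ is a finite central subgroup of $L$. Then $H$ is orientable.
\end{proposition}
\begin{proof}
Let $\mathfrak X$ be the class of groups $L$ such that, for every finite central $Z \leq L$, all subgroups of $G$ isomorphic to $L/Z$ are orientable. By Lemma~\ref{lem:extremes}, it contains the finite groups.

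Suppose that $Y$ is a finite-dimensional contractible $L$-complex whose cell stabilizers $L_e$ lie in $\mathfrak X$, and that $Z \leq L$ is finite and central. Then $Y/Z$ is a finite-dimensional $L/Z$-complex, which is $k$-acyclic by Lemma~\ref{lem:smith}. Its cell stabilizers are the groups $L_eZ/Z \cong L_e/(L_e \cap Z)$. Proposition~\ref{prop:complex} now shows that $L \in \mathfrak X$. Therefore $\HF \sub \mathfrak X$.

If $L \in \LHF$, then each finitely generated subgroup of $L/Z$ has the form $L_0/Z$, where $L_0 \leq L$ is finitely generated and so belongs to $\HF$. The result follows from Proposition~\ref{prop:local}.
\end{proof}

\begin{theorem}\label{thm:general}
If $G$ satisfies $(*)$, then every element of finite order in a subgroup of $\beta G$ is inner.
\end{theorem}
\begin{proof}
If not, Lemma~\ref{lem:reduction} gives an instance of Setting~\ref{setting} for a group $K/Z$, where $K \leq G$ and $Z$ is finite and central in $K$. By Lemma~\ref{lem:extremes} and Proposition~\ref{prop:local}, we reach a contradiction once we show that every finitely generated subgroup $H/Z$ of $K/Z$ is orientable.

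The group $H$ is finitely generated. Choose $\pi$ for it as in $(*)$, and consider the induced homomorphism $K/Z \to \pi(K)/\pi(Z)$. Its target has size less than $\covM$. A finite subgroup of the target has the form $T/\pi(Z)$ with $T$ finite, and its preimage in $H/Z$ is $L/Z$, where $L = H \cap \pi^{-1}(T)$. The normal subgroup $H \cap \ker\pi$ has finite index in $L$ and belongs to $\LHF$, so $L \in \LHF$. By Proposition~\ref{prop:hierarchy}, $L/Z$ is orientable. By Theorem~\ref{thm:small}, so is $H/Z$.
\end{proof}

\begin{proof}[Proof of the unabridged main theorem]
By Theorem~\ref{thm:general}, a finite subgroup of $\beta G$ with identity $u$ has the form $Fu$, where $F \leq G$ is isomorphic to it. Lemma~\ref{lem:inner}(2) gives $C_G(F) = \bigcap_{g \in F}C_G(g) \in u$. Conversely, suppose that $F \leq G$ is finite and $u$ is an idempotent with $C_G(F) \in u$. For $g \in F$, the continuous maps $x \mapsto gx$ and $x \mapsto xg$ agree on $C_G(F)$, so $gu = ug$. Hence $Fu$ is a group isomorphic to $F$. This proves $(1)$, and $(3)$ follows.

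For $(2)$, note that $Fu$ lies in a given left ideal if and only if $u$ does. So we only have to decide when the subgroup $C = C_G(F)$ belongs to a uniform idempotent, and when it belongs to a minimal one.

If $C$ belongs to a uniform ultrafilter, then $\card{C} = \card{G}$. If $\card{C} = \card{G}$, then $U(C)$ is a compact subsemigroup of $U(G)$, and it contains an idempotent.

If $C$ has finite index, then it contains the kernel of a homomorphism to a finite group, so it belongs to every idempotent. Conversely, suppose that $C \in u$ and $u$ lies in a minimal left ideal $L$. Every $G$-orbit in $L$ is dense in $L$, so by compactness $L \sub \closure{g_1C} \cup \dots \cup \closure{g_nC}$ for some $g_1,\dots,g_n \in G$. For $g \in G$, the ultrafilter $gu$ contains both $gC$ and some $g_iC$, and therefore $gC = g_iC$. Thus $C$ has finite index.
\end{proof}

Condition $(*)$ was needed only for the finitely generated subgroups. Without it, we can still show that an element of prime order agrees with its identity modulo one such subgroup.

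\begin{proposition}\label{prop:anygroup}
Let $G$ be any group, let $u \in \beta G$ be an idempotent, and let $p \in \Gamma_u$ have prime order. There is a finitely generated $H \leq G$ such that $u$ and $p$ contain the same sets of the form $HA$, where $A \sub G$.
\end{proposition}
\begin{proof}
If $p = gu$, take $H = \gen{g}$. Otherwise we are in Setting~\ref{setting}. By Lemma~\ref{lem:extremes} and Proposition~\ref{prop:local}, some finitely generated $L \leq G$ is not orientable. Choose a maximal disjoint family of nonempty clopen $(L \times \Sigma)$-invariant subsets of $X$, on each of which an $L$-invariant orientation can be defined. If the union were dense, these orientations would extend to an $L$-invariant orientation of $X$. So the complement $B$ of the closure of the union is nonempty, and it is clopen and invariant. Pick $g \in G$ with $gu \in B$.

Suppose that some set $LA$ belongs to exactly one of $gu$ and $gp = \sigma(gu)$, and let $\chi$ be the characteristic function of $\closure{LA}$. To each $x \in B$ assign the word $(\chi(\sigma^i x))_{i \in k}$. The word of $gu$ is not constant, so its $\ell$ cyclic shifts are distinct. The points of $B$ whose word is one of these shifts form a nonempty clopen invariant set, and on that set the amount of the shift is an $L$-invariant orientation. This contradicts maximality. Hence $gu$ and $gp$ contain the same sets of the form $LA$, and we may take $H = g^{-1}Lg$.
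\end{proof}

Not every finitely generated group belongs to $\LHF$; Thompson's group $F$ is an example that does not \cite{K12}. This leaves the following problem open.

\begin{question}
Does Theorem~\ref{thm:general} hold for every group $G$?
\end{question}

A counterexample must have size at least $\covM$, and must contain a finitely generated subgroup outside Kropholler's hierarchy.

\end{document}
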